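\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\Ar}{\operatorname{Ar}}
\newcommand{\Sw}{\operatorname{Sw}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\W}{\mathcal W}
\newcommand{\PP}{\mathcal P}
\newcommand{\CC}{\mathcal C}
\newcommand{\EE}{\mathbb E}
\newcommand{\vs}{\varsigma}
\newcommand{\no}[1]{\par\medskip\noindent\textbf{#1.}\ }
\newenvironment{stm}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}

\title{Optimal lower bounds for the local Rankin--Selberg exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\sigma$, $\tau$ be Weil--Deligne representations over a non-Archimedean local field. Bushnell and Henniart bounded the Artin and Swan exponents of $\sigma\otimes\tau$ from below when $\sigma$ is minimal among its twists. We prove a stronger bound that needs no minimality hypothesis, and show that it is optimal by determining the closed cone of possible exponents. The bound is the first of a family, in which twists of dimension at most $k$ give the constant $k/(k+1)$ in place of $1/2$. We also find the best constant for each dimension of $\sigma$, and the best constant for the Swan exponent of a product of any number of factors.
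\end{abstract}

\maketitle

\no{1} Throughout, $F$ is a non-Archimedean local field whose residue field has $q$ elements and characteristic $p$. A pair of irreducible smooth complex representations, $\pi$ of $\GL_m(F)$ and $\rho$ of $\GL_n(F)$, has a local constant $\varepsilon(\pi\times\rho,s,\psi)$ \cite{JPSS}. For $\psi$ of conductor zero, this is a constant multiple of $q^{-s\Ar(\pi\times\rho)}$, where the integer $\Ar(\pi\times\rho)$ is the \emph{Rankin--Selberg exponent}. It can be much smaller than the exponents $\Ar(\pi)$, $\Ar(\rho)$ of the factors would suggest. This paper is concerned with how small it can be.

\no{2} The Langlands correspondence \cite{LRS,HT,He} identifies $\Ar(\pi\times\rho)$ with the Artin exponent of a tensor product, and we work in that setting. Let $\W_F$ be the Weil group of $F$. Unless a group is named, a \emph{representation} is a non-zero, finite-dimensional, complex Weil--Deligne representation that is semisimple on $\W_F$. Put $\eta(\sigma)=\Ar(\sigma)/\dim\sigma$ and, for an integer $k\ge1$,
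\[
\eta_k(\sigma)=\min\{\eta(\sigma\otimes\rho):\dim\rho\le k\}.
\]
Thus $\eta_1(\sigma)$ is the least value of $\eta$ on the twists of $\sigma$ by characters, and $\sigma$ is called \emph{$\eta$-minimal} when $\eta_1(\sigma)=\eta(\sigma)$. Theorem A of Bushnell and Henniart \cite{BH} states that
\begin{equation}\tag{1}
\eta(\sigma\otimes\tau)\ge\tfrac12\max\{\eta(\sigma),\eta(\tau)\}\qquad\text{if $\sigma$ is $\eta$-minimal.}
\end{equation}
They give examples of equality in which $\eta(\sigma)=\eta(\tau)$.

The later work known to us goes in other directions. The upper bound of \cite{BH} has been sharpened, under extra hypotheses, by Bushnell and Henniart in \cite[Appendix B]{BTZ} and by Bisatt and Paterson \cite{BP}. Corbett \cite{Co} computes the exponents of twists by characters. Lapid \cite{La} reproves the ultrametric inequality for exponents of pairs by means of division algebras.

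\no{3} Our main result strengthens (1) and removes its hypothesis.

\begin{stm}{Theorem A}
For all representations $\sigma$, $\tau$ and all $k\ge1$,
\[
\eta(\sigma\otimes\tau)\ \ge\ \frac{k\,\eta_k(\sigma)+|\eta(\sigma)-\eta(\tau)|}{k+1}.
\]
\end{stm}

To compare this with (1), write $x=\eta(\sigma)$, $y=\eta(\tau)$, $z=\eta(\sigma\otimes\tau)$ and take $k=1$. If $\sigma$ is $\eta$-minimal, Theorem A and the elementary inequality $z\ge|x-y|$ give
\begin{equation}\tag{2}
z\ge\max\{x-\tfrac12y,\ \tfrac12y,\ y-x\}.
\end{equation}
This exceeds the bound (1) unless $x\le y\le2x$. If both factors are $\eta$-minimal, we get $z\ge\max\{x,y\}-\frac12\min\{x,y\}$, which exceeds it unless $x=y$.

Equality occurs in (2) for every rational value of $y/x$. More generally, Theorem A leaves no room for a further homogeneous estimate in the same quantities.

\begin{stm}{Theorem B}
Fix $F$ and $k$. Let $\CC$ be the closure in $\mathbb R^4$ of the set of positive multiples of the vectors $\big(\eta(\sigma),\eta(\tau),\eta_k(\sigma),\eta(\sigma\otimes\tau)\big)$. Then $\CC$ is the set of $(x,y,\mu,z)$ such that $0\le\mu\le x$ and
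\[
\max\Big\{|x-y|,\ \frac{k\mu+|x-y|}{k+1}\Big\}\le z\le x+y.
\]
For each non-negative rational value of $y/x$, the lower bound is attained by a pair of representations with $\eta_k(\sigma)=\eta(\sigma)>0$.
\end{stm}

The dimensions vary in Theorem B. When the dimension of $\sigma$ is fixed and odd, the constant $\frac12$ in front of $\eta_1(\sigma)$ is no longer the best one.

\begin{stm}{Theorem C}
Put $c_m=\frac12$ for even $m\ge2$, $c_3=\frac23$, and $c_m=m/(2m-2)$ for odd $m\ge5$. If $\dim\sigma=m$, then
\[
\eta(\sigma\otimes\tau)\ge c_m\,\eta_1(\sigma)
\]
for every $\tau$. For each $F$ and each $m\ge2$, equality holds for some $\tau$ and some $\eta$-minimal $\sigma$ with $\eta(\sigma)>0$.
\end{stm}

\no{4} All three theorems pass to general linear groups through the Langlands correspondence. We record the case $k=1$ without normalization.

\begin{stm}{Corollary}
Let $\pi$, $\rho$ be irreducible smooth representations of $\GL_m(F)$, $\GL_n(F)$, and let $a_0$ be the least exponent of a twist of $\pi$ by a character of $F^\times$. Then
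\[
2\Ar(\pi\times\rho)\ge na_0+|n\Ar(\pi)-m\Ar(\rho)|.
\]
If $m\ge2$, then also $\Ar(\pi\times\rho)\ge c_mna_0$.
\end{stm}

\no{5} For the Swan exponent, put $\vs(\sigma)=\Sw(\sigma)/\dim\sigma$, and define $\vs_k$ and $\vs$-minimality as above.

\begin{stm}{Theorems AS, BS, CS}
Theorems A, B and C hold with $\vs$ in place of $\eta$.
\end{stm}

The Swan exponent also gains from the presence of several minimal factors, by an amount that depends on $p$. Set
\[
\lambda(r)=2^{-r}\sum_{j\equiv\lceil r/2\rceil\ (\mathrm{mod}\ p)}\binom rj,\qquad r\ge0.
\]

\begin{stm}{Theorem D}
For $r\ge1$ and all representations $\sigma_1,\dots,\sigma_r,\tau$,
\[
\vs(\sigma_1\otimes\dots\otimes\sigma_r\otimes\tau)\ \ge\ \big(1-\lambda(r)\big)\,\frac{\vs_1(\sigma_1)+\dots+\vs_1(\sigma_r)}{r}.
\]
For each $F$ and each $r$, equality holds for some $\tau$ and some $\vs$-minimal $\sigma_i$ with $\vs(\sigma_i)=1$.
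\end{stm}

The constant $1-\lambda(r)$ is $\frac12$ if $r\le2$ or $p=2$. For odd $p$, it is $\frac58$ when $r=3,4$, and it tends to $1-p^{-1}$ as $r$ grows.

\no{6} Section 1 collects what we need from \cite{BH,BH2}. The chief item is the ultrametric inequality, which originates in work of Heiermann \cite{Hei}. In section 2 we approximate an indecomposable representation by one of dimension at most $k$. For $k=1$, the estimate is in substance that of \cite[2.3]{BH}, where it is obtained from the conductor formula of \cite{BHK}. We need a more precise form, which we prove by ramification theory. (We recall that A.~Y.~Kilic has worked on Galois-theoretic proofs of the results of \cite{BH}. We have not been able to consult that work, and claim no priority for such a proof.) The proofs of the theorems use the Langlands correspondence only in 2.4, for $k\ge2$.

Theorems A, B and C are proved in sections 3, 4 and 5, each together with its Swan version. Section 6 reduces Theorem D to a Littlewood--Offord inequality of Ju\v skevi\v cius and \v Semetulskis \cite{JS}.

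Optimality is always meant in the sense of the statements above. We do not determine the least value of $\Ar(\sigma\otimes\tau)$ when both dimensions and both exponents are prescribed.

\section{Exponents and ramification}

From now on, $\nu$ stands for either $\eta$ or $\vs$. We write
\[
d(\sigma,\tau)=d_\nu(\sigma,\tau)=\nu(\sigma\otimes\check\tau),
\]
where $\check\tau$ is the contragredient. The pairing $d$ is symmetric, and is unchanged when both arguments are twisted by the same character. We have $d(\sigma,1)=\nu(\sigma)=\nu(\check\sigma)$, so the theorems may be proved with $d(\sigma,\tau)$ in place of $\nu(\sigma\otimes\tau)$.

\no{1.1} Exponents are additive. Hence $d(\sigma,\tau)$ is the average of $d(S,T)$ over the indecomposable summands $S$ of $\sigma$ and $T$ of $\tau$, weighted by dimension. In particular, $\nu_k(\sigma)$ is the least value of $d(\sigma,R)$ for $R$ indecomposable of dimension at most $k$.

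The indecomposable representations are the $\Sp_r(\sigma)=\sigma\otimes\Sp_r(1)$, with $\sigma$ an irreducible representation of $\W_F$ and $\Sp_r(1)$ the special representation of dimension $r$. For irreducible $\sigma$, $\tau$, let $f(\sigma,\tau)$ count the unramified characters $\chi$ with $\sigma\cong\chi\otimes\tau$; it is at most $\dim\sigma$. By \cite[4.2 and 4.3 Lemma]{BH},
\begin{equation}\tag{1.1.1}
d_\eta\big(\Sp_r(\sigma),\Sp_s(\tau)\big)=d_\vs(\sigma,\tau)+1-\frac{f(\sigma,\tau)}{\max\{r,s\}\dim\sigma\dim\tau},
\end{equation}
while $d_\vs(\Sp_r(\sigma),\Sp_s(\tau))=d_\vs(\sigma,\tau)$. Consequently $\vs\le\eta\le\vs+1$ and, for indecomposable $T$,
\begin{equation}\tag{1.1.2}
d_\eta(T,T)\ge d_\vs(T,T)+1-1/\dim T.
\end{equation}

\begin{stm}{Fact}
{\rm(\cite[4.2 Proposition, 4.3 Proposition 2]{BH}.)} For indecomposable $R$, $S$, $T$, one has
$d(S,T)\le\max\{d(S,R),d(R,T)\}$.
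\end{stm}

Taking two of the representations equal, or one of them trivial, we get
\begin{gather}
d(T,T)\le d(S,T)\le\max\{\nu(S),\nu(T)\},\tag{1.1.3}\\
d(S,T)=\max\{\nu(S),\nu(T)\}\quad\text{if }\nu(S)\ne\nu(T).\tag{1.1.4}
\end{gather}
On averaging, it follows for all $\sigma$, $\tau$ that
\begin{equation}\tag{1.1.5}
|\nu(\sigma)-\nu(\tau)|\le d(\sigma,\tau)\le\nu(\sigma)+\nu(\tau).
\end{equation}

\no{1.2} Let $\PP$ be the wild inertia subgroup of $\W_F$. For $t>0$, let $\W^t=\W_F^t$ be the ramification subgroup in the upper numbering, and $\W^{t+}$ the closure of $\bigcup_{t'>t}\W^{t'}$. The group $\W^t/\W^{t+}$ is killed by $p$ and is central in $\PP/\W^{t+}$ (see \cite[IV]{Se}, \cite[1.2]{BH2}). For a non-zero, finite-dimensional, smooth representation $\xi$ of $\PP$, put
\begin{equation}\tag{1.2.1}
\vs(\xi)=\int_0^\infty\Big(1-\frac{\dim\xi^{\W^t}}{\dim\xi}\Big)\,dt,
\end{equation}
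and define $d_\vs$ accordingly. On restrictions of representations of $\W_F$, this agrees with the earlier definition \cite[2.4]{BH2}.

Let $u$ be an irreducible representation of $\PP$ and let $t>0$. The group $\W^t$ acts trivially on $u$ exactly when $t>\vs(u)$. If $t\ge\vs(u)$, it acts through a single character of $\W^t/\W^{t+}$.

Any finite set of irreducible representations of $\PP$ factors through the wild inertia subgroup $\Gal(L/K)$ of a finite Galois group $\Gal(L/F)$. These representations therefore extend to $\W_K$, where $K/F$ is tame and Galois. We have $\W_F^t=\W_K^{et}$ with $e=e(K|F)$, so replacing $F$ by $K$ multiplies $\vs$ by $e$.

\section{Indecomposable representations}

\no{2.1} We first need a way of producing characters of $\W_F$.

\begin{stm}{Lemma}
Let $\phi$ be a character of $\PP$ and let $t>0$. If $\phi|\W^t$ is fixed by $\W_F$, then some character of $\W_F$ agrees with $\phi$ on $\W^t$.
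\end{stm}

\begin{proof}
Extend $\phi$ to $\W_K$, where $K/F$ is tame and Galois with group $\Gamma$, and regard the extension as a character $\theta$ of $K^\times$. The reciprocity map takes $\W^t$ onto a unit group $U_K^j$ with $j\ge1$, and $\theta|U_K^j$ is fixed by $\Gamma$. As $K/F$ is tame, the $\Gamma$-modules $\mathfrak p_K^i/\mathfrak p_K^{i+1}$ are cohomologically trivial, and hence so is $U_K^j$. The kernel of $N_{K/F}$ on $U_K^j$ is thus generated by the elements $g(a)/a$, with $a\in U_K^j$ and $g\in\Gamma$. The character $\theta$ kills these. So $\theta=\chi\circ N_{K/F}$ on $U_K^j$, for some character $\chi$ of $F^\times$.
\end{proof}

\no{2.2} We next treat totally wild ramification.

\begin{stm}{Proposition}
Let $L/F$ be a totally ramified Galois extension of $p$-power degree. If $\sigma$ is an irreducible representation of $\Gal(L/F)$, then
$d_\vs(\sigma,\sigma)\ge(1-p^{-1})\,\vs_1(\sigma)$.
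\end{stm}

\begin{proof}
We use induction on $\dim\sigma$, for all base fields at once. If $\dim\sigma=1$, both sides vanish. Otherwise $\sigma=\Ind_{E/F}\rho$, where $E/F$ is a cyclic subextension of degree $p$ and $\rho$ is an irreducible representation of $\Gal(L/E)$. Put $c_0=\vs_1(\rho)$, so that $d_\vs(\rho,\rho)\ge(1-p^{-1})c_0$ by induction. Neither this inequality nor the desired one is affected if we twist $\sigma$ by a character and $\rho$ by its restriction. We may therefore take $\sigma$ to be $\vs$-minimal.

Put $c=\vs(\rho)$ and let $b\ge1$ be the ramification jump of $E/F$. For a representation $\xi$ of $\W_E$, the formula for the conductor of an induced representation \cite[VI \S2]{Se} reads
\begin{equation}\tag{2.2.1}
p\,\vs(\Ind_{E/F}\xi)=\vs(\xi)+(p-1)b.
\end{equation}
Now $\sigma\otimes\check\sigma$ is the sum of the $\Ind_{E/F}(\rho\otimes\check\rho^g)$, for $g\in\Gal(E/F)$. Writing $\Sigma=\sum_gd_\vs(\rho,\rho^g)$, we get
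\[
p^2\big(d_\vs(\sigma,\sigma)-(1-p^{-1})\vs(\sigma)\big)=\Sigma-(p-1)(c-b).
\]
We have to show that this is non-negative. By (1.1.3), $\Sigma\ge p\,d_\vs(\rho,\rho)\ge(p-1)c_0$, which settles the case $c_0\ge c-b$.

Suppose that $c_0<c-b$. Write $\rho=\chi\otimes\rho_0$, where $\vs(\rho_0)=c_0$ and $\chi$ is a character, viewed also as a character of $E^\times$. Then $\vs(\chi)=c$, so $j=c-b$ is a positive integer.

If $p$ divided $j$, the norm would induce an isomorphism $U_E^c/U_E^{c+1}\to U_F^s/U_F^{s+1}$, with $s=b+j/p>b$ \cite[V \S3]{Se}. There would then be a character $\chi'$ of $F^\times$ with $\chi'\circ N_{E/F}=\chi$ on $U_E^c$. Twisting by $\chi'^{-1}$ would lower $\vs(\rho)$, and hence $\vs(\sigma)$ by (2.2.1). This contradicts minimality, so $p\nmid j$.

Let $g\ne1$ and let $a\in E$ have valuation $j$. Since $p\nmid j$, the element $g(a)-a$ has valuation exactly $j+b=c$, and
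\[
g(1+a)/(1+a)\equiv1+(g(a)-a)\pmod{U_E^{c+1}}.
\]
As $a$ is multiplied by the units of $F$, the right-hand side runs through all non-trivial classes of $U_E^c/U_E^{c+1}$. So $\chi/\chi^g$ is non-trivial on $U_E^j$, that is, $\vs(\chi/\chi^g)\ge j>c_0$. Every component of $\rho_0\otimes\check\rho_0^g$ has $\vs\le c_0$, whence $d_\vs(\rho,\rho^g)\ge j$. Summing over $g\neq1$ gives $\Sigma\ge(p-1)j$.
\end{proof}

\begin{stm}{Corollary}
Let $u$ be an irreducible representation of $\PP$ with $s=\vs(u)>0$. Suppose that the character by which $\W^s$ acts on $u$ does not extend to a character of $\PP$. Then $\vs(u\otimes\xi)\ge(1-p^{-1})s$ for every representation $\xi$ of $\PP$.
\end{stm}

\begin{proof}
We may take $\xi$ irreducible. View $u$ and $\xi$ as representations of $\Gal(L/K)$, as in 1.2. The hypothesis implies that $u$ is $\vs$-minimal over $K$. Apply the proposition and (1.1.3) over $K$, and divide by $e(K|F)$.
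\end{proof}

\no{2.3} The divisibility assertion in the next result will be needed for Theorem C.

\begin{stm}{Proposition}
Let $T$ be indecomposable and $\nu$-minimal, and put $h=\nu(T)$. There is an integer $\ell\ge2$ such that
\begin{enumerate}
\item $d(T,T)\ge(1-\ell^{-1})h$, and
\item $\ell$ divides $\dim S$ whenever $S$ is indecomposable and $d(S,T)<h$.
\end{enumerate}
\end{stm}

\begin{proof}
Write $T=\Sp_r(\tau)$. Suppose first that $\tau$ is a character. Minimality gives $h=0$ if $\nu=\vs$, and $h=1-r^{-1}$ if $\nu=\eta$. In both cases $d(T,T)=h$. By (1.1.3) there is no $S$ as in (2), so any $\ell$ will do.

Let $\dim\tau>1$. Then $\tau$ is $\vs$-minimal, whichever exponent $\nu$ denotes. Put $s=\vs(\tau)$. We find a divisor $\ell\ge2$ of $\dim\tau$ such that $d_\vs(\tau,\tau)\ge(1-\ell^{-1})s$, and such that $\ell$ divides $\dim\sigma$ for every irreducible $\sigma$ with $d_\vs(\sigma,\tau)<s$.

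If $s=0$, take $\ell=\dim\tau$. If $s>0$, then $\tau|\W^s$ is a multiple of the sum of the characters in a single $\W_F$-orbit $O$. When $d_\vs(\sigma,\tau)<s$, formula (1.2.1) shows that $\sigma$ and $\tau$ have a common component on $\W^s$, so $\sigma|\W^s$ is a multiple of the same sum.

If $|O|\ge2$, take $\ell=|O|$. The divisibility assertions are clear. For $t\le s$, the $\W^t$-fixed vectors occupy a proportion at most $1/\ell$ of $\tau\otimes\check\tau$, and the inequality follows from (1.2.1).

If $O=\{\phi\}$, take $\ell=p$. By 2.1 Lemma and the minimality of $\tau$, the character $\phi$ does not extend to $\PP$. The inequality is then given by 2.2 Corollary. Moreover, an irreducible representation of the pro-$p$ group $\PP$ that contains $\phi$ is not a character, so its dimension is divisible by $p$.

This proves the proposition for $\nu=\vs$. For $\nu=\eta$, we have $h=s+1$, and (1) follows from (1.1.2). If $d_\eta(\Sp_{r'}(\sigma),T)<s+1$, then (1.1.1) shows that either $d_\vs(\sigma,\tau)<s$ or $\sigma$ is a twist of $\tau$. This gives (2).
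\end{proof}

\no{2.4} We now allow approximation by representations of dimension up to $k$.

\begin{stm}{Proposition}
If $T$ is indecomposable and $k\ge1$, then $(k+1)\,d(T,T)\ge k\,\nu_k(T)$.
\end{stm}

The case $k=1$ follows from 2.3, applied to a minimal twist of $T$. In general we use the conductor formula of \cite{BHK}, in the form given to it in \cite{BH2}.

Let $\pi$ be an irreducible cuspidal representation of a general linear group over $F$, with Langlands parameter $\tau$, and suppose $\vs(\tau)>0$. Then $\pi$ contains a simple character $\theta$ attached to a simple stratum $[\mathfrak a,l,0,\beta]$, and $\vs(\tau)=l/e$, where $e$ is the period of $\mathfrak a$. Let $\Theta$ be the endo-class of $\theta$. For each integer $i$ with $0\le i<l$, choose a simple stratum $[\mathfrak a,l,i,\gamma_i]$ equivalent to $[\mathfrak a,l,i,\beta]$, and put $n_i=[F[\gamma_i]:F]$.

\begin{stm}{Fact}
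{\rm(\cite[4.4, 5.1, 5.4]{BH2}.)} Let $\Phi$ be the continuous function on $[0,\infty)$ that is linear of slope $1/n_i$ on $[i/e,(i+1)/e]$, for $0\le i<l$, and satisfies $\Phi(t)=t$ for $t\ge l/e$. If $\rho$ is the parameter of an irreducible cuspidal representation with endo-class $\Upsilon$, then
\[
d_\vs(\tau,\rho)=\Phi\big(\mathbb A(\Theta,\Upsilon)\big).
\]
Here $\mathbb A$ is the canonical ultrametric on endo-classes. It satisfies $\mathbb A(\Theta,\Upsilon)\le i/e$ if $\Upsilon$ is represented by a simple character on $\mathfrak a$ that has the same group $H^{i+1}$ as $\theta$ and agrees with $\theta$ there.
\end{stm}

\begin{proof}[Proof of the proposition]
Take first $\nu=\vs$. We may suppose that $T=\tau$ is irreducible and, since $\vs_k\le\vs$, that $\vs(\tau)>0$. Use the notation above, put $n_l=1$, and let $i$ be the least index with $n_i\le k$.

We claim that $\vs_k(\tau)\le\Phi(i/e)$. If $i=l$, this says $\vs_k(\tau)\le\vs(\tau)$. Suppose $i<l$. Then $H^{i+1}(\beta,\mathfrak a)=H^{i+1}(\gamma_i,\mathfrak a)$, and the restriction of $\theta$ to this group is also the restriction of a simple character attached to $[\mathfrak a,l,0,\gamma_i]$ \cite[3.1--3.3]{BK}. The endo-class $\Upsilon$ of the latter has degree $n_i$, so it belongs to a cuspidal representation of $\GL_{n_i}(F)$. Since $\mathbb A(\Theta,\Upsilon)\le i/e$ and $n_i\le k$, the Fact proves the claim.

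All slopes of $\Phi$ are at most $1$, and $\Phi(t)=t$ for large $t$. So $\Phi(t)\ge t$ everywhere. On $[0,i/e]$, the slopes are at most $1/(k+1)$. Therefore
\[
d_\vs(\tau,\tau)=\Phi(0)\ge\Phi(i/e)-\frac{i/e}{k+1}\ge\frac k{k+1}\,\Phi(i/e)\ge\frac k{k+1}\,\vs_k(\tau).
\]

Now take $\nu=\eta$. If $\dim T\le k$, then $\eta_k(T)\le d_\eta(T,T)$ by definition. If $\dim T\ge k+1$, then (1.1.2) and the first case give
\[
d_\eta(T,T)\ge\frac k{k+1}\big(\vs_k(T)+1\big)\ge\frac k{k+1}\,\eta_k(T).\qedhere
\]
\end{proof}

\section{The lower bound}

\no{3.1} Minimality does not pass to direct summands. We avoid this difficulty by proving an inequality that can be averaged over $S$, with an auxiliary representation $R$ that depends only on $T$.

\begin{stm}{Proposition}
Let $T$ be indecomposable. Choose an indecomposable $R$, of dimension at most $k$, with $d(T,R)=\nu_k(T)$. Then, for every indecomposable $S$,
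\[
(k+1)\,d(S,T)\ge k\,d(S,R)+|\nu(S)-\nu(T)|.
\]
\end{stm}

\begin{proof}
By 1.1 Fact, $d(S,R)\le\max\{d(S,T),\nu_k(T)\}$.

Suppose $\nu(S)=\nu(T)$. By 2.4 Proposition and (1.1.3), we have $k\nu_k(T)\le(k+1)d(S,T)$. Hence $k\,d(S,R)\le(k+1)d(S,T)$, as required.

Suppose $\nu(S)\ne\nu(T)$. By (1.1.4), $d(S,T)\ge\nu(T)\ge\nu_k(T)$, so $d(S,R)\le d(S,T)$. Add $k$ times this inequality to $|\nu(S)-\nu(T)|\le d(S,T)$.
\end{proof}

\no{3.2} We deduce Theorems A and AS. Fix an indecomposable summand $T$ of $\tau$, and average the proposition over the summands $S$ of $\sigma$. Since $d(\sigma,R)\ge\nu_k(\sigma)$ and the absolute value is convex, we obtain
\[
(k+1)\,d(\sigma,T)\ge k\,\nu_k(\sigma)+|\nu(\sigma)-\nu(T)|.
\]
This no longer involves $R$. Averaging over $T$, and using convexity again, completes the proof. \qed

\section{Optimality}

We turn to Theorems B and BS. The integer $k$ is fixed, and $\CC$ is formed from the vectors
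\[
v(\sigma,\tau)=\big(\nu(\sigma),\nu(\tau),\nu_k(\sigma),d(\sigma,\tau)\big).
\]
By 3.2 and (1.1.5), the points of $\CC$ satisfy the stated inequalities. We have to prove the converse.

For a rational $\alpha\in[0,1]$, we write $\alpha\sigma+(1-\alpha)\tau$ for a direct sum of copies of $\sigma$ and $\tau$ in which the copies of $\sigma$ account for the proportion $\alpha$ of the dimension. For each integer $N\ge2$, we fix a character $\chi_N$ with $\nu(\chi_N)=N$.

\no{4.1} Let $E/F$ be unramified of degree $k+1$, and let $a\ge1$ be an integer. Choose a character $\theta$ of $E^\times$, trivial on $U_E^{a+1}$, whose restriction to $U_E^a$ has $k+1$ distinct Galois conjugates. (The characters of $U_E^a/U_E^{a+1}$ correspond to elements of the residue field of $E$; take a generator of that field.) Put $s=a$ if $\nu=\vs$, and $s=a+1$ if $\nu=\eta$. Set $\xi_s=\Ind_{E/F}\theta$.

On the inertia group, $\xi_s$ is a sum of $k+1$ characters that are distinct and non-trivial on $\W^a$, and trivial on $\W^{a+}$. A representation of dimension at most $k$ cannot contain any of them on $\W^a$, since they form a single orbit. Hence $\xi_s$ is irreducible, and
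\begin{equation}\tag{4.1.1}
\nu(\xi_s)=\nu_k(\xi_s)=s,\qquad d(\xi_s,\xi_s)=ks/(k+1).
\end{equation}
These relations remain true for $s=0$ if we set $\xi_0=1$.

\begin{stm}{Lemma}
Let $y\ge\max\{s,2\}$ be an integer. Put $\tau=\chi_y\otimes\xi_s$ and $\sigma=\alpha\tau+(1-\alpha)1$. Then
\[
v(\sigma,\tau)=\Big(\alpha y,\ \ y,\ \ \min\{\alpha y,\ \alpha s+(1-\alpha)y\},\ \ \frac{k\alpha s}{k+1}+(1-\alpha)y\Big).
\]
\end{stm}

\begin{proof}
We have $\nu(\tau)=y$, by (1.1.4) if $y>s$, and by (1.1.3) and (4.1.1) if $y=s$. This and (4.1.1) give all coordinates but the third.

Let $R$ be indecomposable of dimension at most $k$. Then $d(\sigma,R)=\alpha d(\tau,R)+(1-\alpha)\nu(R)$, and $d(\tau,R)\ge s$. By 1.1 Fact, one of $d(\tau,R)$ and $\nu(R)$ is at least $y$. Accordingly, $d(\sigma,R)$ is at least $\alpha y$, or at least $\alpha s+(1-\alpha)y$. These two values are taken at $R=1$ and $R=\chi_y$.
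\end{proof}

\no{4.2} Further points of $\CC$ come from adding a small, highly ramified summand.

\begin{stm}{Lemma}
The set $\CC$ is stable under translation by $w(1,0,1,1)$ and by $w(0,1,0,1)$, for $w\ge0$. If it contains $(x,y,\mu,z)$, then it contains $(x,y,\mu,z')$ whenever $z\le z'\le x+y$.
\end{stm}

\begin{proof}
By homogeneity and continuity, it is enough to start from a point $v(\sigma,\tau)=(x,y,\mu,z)$ and to use rational parameters.

For large $N$, put $\sigma_N=(1-w/N)\sigma+(w/N)\chi_N$. By (1.1.4), $\nu(\sigma_N)\to x+w$ and $d(\sigma_N,\tau)\to z+w$. For indecomposable $R$, the same relation gives
\[
d(\sigma_N,R)=(1-w/N)\,d(\sigma,R)+w\quad\text{if }\nu(R)<N,
\]
and $d(\sigma_N,R)\ge N-w$ otherwise. So $\nu_k(\sigma_N)\to\mu+w$. This proves stability under the first translation. For the second, modify $\tau$ in the same way.

Finally, replacing $\tau$ by $\alpha\tau+(1-\alpha)1$ yields the point $(x,\alpha y,\mu,\alpha z+(1-\alpha)x)$. Translation by $(1-\alpha)y\,(0,1,0,1)$ takes it to $(x,y,\mu,\alpha z+(1-\alpha)(x+y))$.
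\end{proof}

\no{4.3} Let $x,y>0$ and $\mu\in[0,x]$ be rational, and put $u=|x-y|$. By 4.2, the first assertion of the theorem will follow once we show that $(x,y,\mu,z_0)\in\CC$, where
\[
z_0=\frac{k\mu+u}{k+1}\ \text{ if }u\le\mu,\qquad z_0=u\ \text{ if }u\ge\mu.
\]
We may rescale, so that each of the exponents chosen below is either $0$ or an integer at least $2$.

(a) Let $x\le y$ and $u\le\mu$. Apply 4.1 Lemma with $\alpha=x/y$ and $s=(\mu-u)/\alpha\le y$. It gives exactly $(x,y,\mu,z_0)$.

(b) Let $x\le y$ and $u>\mu$. By (a), $\CC$ contains $(x,x+\mu,\mu,\mu)$. Translate by $(u-\mu)(0,1,0,1)$.

(c) Let $x>y$ and $u\le\mu$. By (a), $\CC$ contains $\big(y,y,\mu-u,k(\mu-u)/(k+1)\big)$. Translate by $u(1,0,1,1)$.

(d) Let $x>y$ and $u>\mu$. Take $\sigma=\chi_{x-\mu}$ and $\tau=\alpha\sigma+(1-\alpha)1$, with $\alpha=y/(x-\mu)$. Then $v(\sigma,\tau)=(x-\mu,y,0,u-\mu)$. Translate by $\mu(1,0,1,1)$.

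For the last assertion of the theorem, we have $\mu=x$ and must avoid limits. If $x\le y\le2x$, use (a). If $y\ge2x$, use 4.1 Lemma with $s=0$ and $\alpha=x/y$, which gives $(x,y,x,y-x)$. If $0\le y\le x$, take $\sigma=\xi_x$ and $\tau=\alpha\xi_x+(1-\alpha)1$ with $\alpha=y/x$. This gives $(x,y,x,x-y/(k+1))$, and the last coordinate is $z_0$. Theorems B and BS are proved. \qed

\section{Fixed dimension}

\no{5.1} We prove the inequality of Theorems C and CS. For even $m$ it follows from 3.2, so let $m=\dim\sigma\ge3$ be odd. Then $c_m=\min\{\frac23,\frac m{2m-2}\}$.

Put $\mu=\nu_1(\sigma)$. It is enough to show that $z=d(\sigma,T)$ is at least $c_m\mu$ when $T$ is indecomposable. Twisting $\sigma$ and $T$ by the same character, we may take $T$ to be $\nu$-minimal. Let $h$ and $\ell$ be as in 2.3 Proposition. Every indecomposable summand $S$ of $\sigma$ satisfies
\begin{equation}\tag{5.1.1}
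d(S,T)\ge(1-\ell^{-1})h,\qquad\nu(S)\le\max\{d(S,T),h\}.
\end{equation}
If $\ell\ge3$, it follows that $d(S,T)\ge\frac23\nu(S)$. Hence $z\ge\frac23\nu(\sigma)\ge\frac23\mu$.

Let $\ell=2$. Write $\sigma=\sigma'\oplus\sigma''$, where $\sigma'$ (possibly zero) collects the summands $S$ with $d(S,T)<h$. By 2.3, $\dim\sigma'$ is even, so $\dim\sigma''$ is odd. Put
\[
\alpha=\dim\sigma'/m,\qquad H=d(\sigma'',T)\ge h,\qquad M=\alpha h+(1-\alpha)H\ge h.
\]
From (5.1.1) we get $\mu\le\nu(\sigma)\le M$ and $z\ge\frac12\alpha h+(1-\alpha)H$.

If $\dim\sigma''\ge3$, then
\[
z\ge M-\tfrac12\alpha h\ge(1-\tfrac12\alpha)M\ge\frac{m+3}{2m}\,\mu\ge\frac m{2m-2}\,\mu.
\]

Otherwise $\sigma''$ is a character $\chi$, and $\alpha=(m-1)/m$. By 1.1 Fact, $d(S,\chi)\le H$ for each indecomposable summand $S$ of $\sigma'$. Therefore $\mu\le d(\sigma,\chi)\le\alpha H$, and
\[
2z\ge M+(1-\alpha)H\ge\mu+\frac{1-\alpha}\alpha\,\mu=\frac m{m-1}\,\mu.
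\]

\no{5.2} The examples of equality come from 4.1. For even $m$, take $k=1$, $\tau=\xi_2$, and let $\sigma$ be the sum of $m/2$ copies of $\tau$. For $m=3$, take $k=2$ and $\sigma=\tau=\xi_2$.

For odd $m\ge5$, take $k=1$, $s=m-2$ and $y=m-1$ in 4.1 Lemma. Let $\sigma$ be the sum of $(m-1)/2$ copies of $\tau$ and one trivial character, so that $\alpha=(m-1)/m$. Then
\[
\nu(\sigma)=\nu_1(\sigma)=(m-1)^2/m,\qquad d(\sigma,\tau)=(m-1)/2.
\]
In each case $\sigma$ is minimal and $d(\sigma,\tau)=c_m\nu(\sigma)>0$. \qed

\section{Several factors}

In this section $\nu=\vs$, and we work with representations of $\PP$. The symbol $\EE$ denotes expectation.

\no{6.1} We begin with the constants. By the symmetry of binomial coefficients and summation over $p$-th roots of unity,
\begin{equation}\tag{6.1.1}
\lambda(2h-1)=\lambda(2h)=\frac1p\sum_{i=0}^{p-1}\cos^{2h}(\pi i/p),\qquad h\ge1.
\end{equation}

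\begin{stm}{Fact}
Let $X_1,\dots,X_r$ be independent random elements of an abelian group killed by $p$, each uniformly distributed on a set of two elements. Then $X_1\cdots X_r$ takes any given value with probability at most $\lambda(r)$.
\end{stm}

For odd $p$, this is a case of \cite[Theorem 2]{JS}. For $p=2$ and $r\ge1$, we have $\lambda(r)=\frac12$, and it follows on fixing all variables but one.

\begin{stm}{Lemma}
We have $\lambda(r)\ge1/p$ and $\lambda(r)\lambda(r')\le\lambda(r+r')$. The sequence $(1-\lambda(r))/r$, $r\ge1$, is non-increasing.
\end{stm}

\begin{proof}
The first assertion follows from (6.1.1). For the second, add $r+r'$ independent variables, uniform on $\{0,1\}\subset\mathbb Z/p\mathbb Z$. The sum equals $\lceil r/2\rceil+\lceil r'/2\rceil$ with probability at least $\lambda(r)\lambda(r')$, and the Fact applies.

The last assertion amounts to $r(\lambda(r)-\lambda(r+1))\le1-\lambda(r)$. For odd $r$, the left-hand side is zero. Let $r=2h$, and put $Y=\cos^2(\pi i/p)$ with $i$ uniform modulo $p$, so that $\EE Y=\frac12$. Using $hY^{h-1}(1-Y)\le1-Y^h$ and then Chebyshev's sum inequality, we get
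\[
2h\,\EE\big[Y^h(1-Y)\big]\le2\,\EE\big[Y(1-Y^h)\big]\le2\,\EE[Y]\,\EE[1-Y^h].
\]
By (6.1.1), this is the required relation.
\end{proof}

\no{6.2} Define the \emph{width} of a pair $u$, $v$ of irreducible representations of $\PP$ by
\[
w(u,v)=\min_\phi\,\max\{d(u,\phi),d(v,\phi)\},
\]
where $\phi$ runs through the characters of $\PP$. To see that the minimum exists, note that $d(u,\phi)<t$ means that $\W^t$ acts on $u$ through $\phi$. Extend $u$ and $v$ to $\W_K$ as in 1.2. By 2.1 Lemma over $K$, the infimum is unchanged if we admit only characters of $\W_K$. For these the values form a discrete set, because Swan exponents are integers.

We split a representation into pairs of large average width. The splitting is a filtered analogue of the reduction to two-point distributions in \cite[Lemma 2]{JS}.

\begin{stm}{Proposition}
Let $\sigma$ be a representation of $\W_F$ of dimension $N$. Form a list $u_1,\dots,u_{2N}$ of the irreducible components of $\sigma|\PP$, in which a component whose isotypic subspace has dimension $n$ appears $2n$ times. The list can be ordered so that
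\[
\frac1N\sum_{i=1}^Nw(u_i,u_{i+N})\ge\vs_1(\sigma).
\]
\end{stm}

\begin{proof}
For $t>0$ and a character $\phi$ of $\PP$, put $B(t,\phi)=\{i:d(u_i,\phi)<t\}$. If $t\le t'$ and $B(t,\phi)$ meets $B(t',\phi')$, then $\phi=\phi'$ on $\W^{t'}$, and so
\begin{equation}\tag{6.2.1}
B(t,\phi)\subset B(t',\phi)=B(t',\phi').
\end{equation}
Any two of these sets are thus nested or disjoint. We can therefore order the list so that all of them are intervals. Put $w_i=w(u_i,u_{i+N})$. If $t>w_i$, some $B(t,\phi)$ contains $i$ and $i+N$, and hence has more than $N$ elements.

Let $\epsilon>0$ and $t_0=\min_iw_i+\epsilon$. Choose $\chi$ with $|B(t_0,\chi)|>N$. The character $\chi|\W^{t_0}$ then occurs in $\sigma$ with multiplicity greater than $N/2$, so it is fixed by $\W_F$. By 2.1 Lemma, we may take $\chi$ to be a character of $\W_F$.

Let $1\le i\le N$ and put $t=w_i+\epsilon\ge t_0$. A set $B(t,\phi)$ containing $i$ and $i+N$ must meet $B(t_0,\chi)$, since both have more than $N$ elements. By (6.2.1), it equals $B(t,\chi)$. So $d(u_i,\chi)$ and $d(u_{i+N},\chi)$ are less than $w_i+\epsilon$. Averaging,
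\[
\vs_1(\sigma)\le d(\sigma,\chi)\le\frac1N\sum_iw_i+\epsilon.
\]
As $\epsilon$ was arbitrary, the result follows.
\end{proof}

\no{6.3} We estimate a product of pairs.

\begin{stm}{Proposition}
For $1\le i\le r$, let $(u_i,v_i)$ be a pair of irreducible representations of $\PP$, of width $w_i$. Let $X_i$ be $u_i$ or $v_i$, chosen independently with equal probabilities. Let $n(t)$ be the number of $i$ with $w_i\ge t$. For every representation $\xi$ of $\PP$,
\[
\EE\,\vs(X_1\otimes\dots\otimes X_r\otimes\xi)\ge\int_0^\infty\big(1-\lambda(n(t))\big)\,dt.
\]
\end{stm}

\begin{proof}
Call the integral $I$. We use induction on $r$. If $r=0$, or all widths vanish, then $I=0$. So let $w=\max_iw_i>0$. By 6.1 Lemma, $I\le(1-p^{-1})w$.

Twisting each pair by a character, and compensating in $\xi$, we arrange that $\vs(u_i),\vs(v_i)\le w_i$. We may take $\xi$ irreducible. If $\vs(\xi)>w$, every product has $\vs=\vs(\xi)>I$. We therefore assume $\vs(\xi)\le w$. The group $\W^w$ then acts on each of our irreducible representations through a character, which we denote by $\omega(\cdot)$. Let $J=\{i:w_i=w\}$ and $j=|J|$. For $i\notin J$, both $\omega(u_i)$ and $\omega(v_i)$ are trivial.

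Suppose $\omega(u_i)=\omega(v_i)$ for some $i\in J$. This character does not extend to $\PP$, since otherwise the width of the pair would be less than $w$. In particular it is non-trivial, so $\vs(u_i)=\vs(v_i)=w$. By 2.2 Corollary, every product has $\vs\ge(1-p^{-1})w\ge I$.

In the remaining case, $\omega(u_i)\ne\omega(v_i)$ for all $i\in J$. The group $\W^w$ acts on the product through the character $\omega(\xi)\prod_{i\in J}\omega(X_i)$. By 6.1 Fact, this is trivial with probability at most $\lambda(j)$. Fix the values of the $X_i$, $i\in J$. If the character is non-trivial, the product has $\vs=w$. If it is trivial, we absorb these $X_i$ into $\xi$ and apply the inductive hypothesis: the conditional expectation is at least
\[
I'=\int_0^w\big(1-\lambda(n(t)-j)\big)\,dt\le w.
\]
The full expectation is therefore at least
\[
(1-\lambda(j))\,w+\lambda(j)\,I'=\int_0^w\big(1-\lambda(j)\lambda(n(t)-j)\big)\,dt,
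\]
and this is at least $I$ by 6.1 Lemma.
\end{proof}

\no{6.4} We prove Theorem D. By 6.1 Lemma, the integral in 6.3 satisfies
\[
I\ge\frac{1-\lambda(r)}r\int_0^\infty n(t)\,dt=\frac{1-\lambda(r)}r\sum_{i=1}^rw_i.
\]
Split each $\sigma_i$ into pairs as in 6.2, and choose one pair from each $\sigma_i$, uniformly and independently. With $\xi=\tau|\PP$, the average of the left-hand side of 6.3 over these choices is $\vs(\sigma_1\otimes\dots\otimes\sigma_r\otimes\tau)$. The average of $w_i$ is at least $\vs_1(\sigma_i)$. This gives the inequality.

For equality, let $\sigma$ be the representation $\xi_1$ of 4.1, with $k=1$ and $\nu=\vs$. It is $\vs$-minimal and $\vs(\sigma)=1$. On $\PP$ it has the form $\phi\otimes(1\oplus\delta)$, where $\delta$ comes from a non-trivial character of $U_E^1/U_E^2$. Thus $\delta$ has order $p$, and its non-trivial powers have $\vs=1$. Put $h=\lceil r/2\rceil$. The restriction of $(\sigma\otimes\check\sigma)^{\otimes h}$ to $\PP$ is $\delta^{-h}\otimes(1\oplus\delta)^{\otimes2h}$, whence
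\[
\vs\big((\sigma\otimes\check\sigma)^{\otimes h}\big)=1-\lambda(2h)=1-\lambda(r).
\]
Take for $\sigma_1,\dots,\sigma_r$ the first $r$ of these $2h$ factors. Take for $\tau$ the remaining factor if $r$ is odd, and the trivial character if $r$ is even. \qed

\medskip\noindent\emph{Remark.} Since $\vs\le\eta\le\vs+1$, Theorem D gives
\[
\eta(\sigma_1\otimes\dots\otimes\sigma_r\otimes\tau)\ge\big(1-\lambda(r)\big)\Big(\frac1r\sum_i\eta_1(\sigma_i)-1\Big).
\]
Without the term $-1$, no constant greater than $\frac12$ is possible when $p$ is odd. To see this, let $\sigma$ be induced from a tame character of the unramified quadratic extension, having order $2(q-1)$ on units. Then $\eta_1(\sigma)=1$. On inertia, $\sigma$ is a sum of two characters whose ratio has order $2$, so $\eta\big((\sigma\otimes\check\sigma)^{\otimes h}\big)=\frac12$ for all $h\ge1$.

\end{document}
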